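\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\g{\mathfrak g}
\def\h{\mathsf h}
\def\ii{\mathrm i}
\def\one{\mathbf 1}
\def\tr{\operatorname{tr}}

\title[Compatible brackets on twisted polygons]{Compatible Poisson brackets on twisted polygons in centro-affine $\RR^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the known Poisson pencil of the lattice $W_m$-algebra on twisted $N$-gons lies in an $(N+1)$-dimensional space of pairwise compatible brackets, and we find all compatible brackets of the same triangular form. For $N>2m$ we also find all shift-invariant compatible brackets of degree at most two, local or not: they form the known pencil and its mirror image. This settles, with one correction, a conjecture of Calini and Mar\'i Beffa. For the other simply laced Lie algebras, we construct local compatible brackets in types $D$, $E_6$ and $E_7$. Under a growth condition, we prove that shift-invariant local ones exist only in type $A$.
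\end{abstract}
\maketitle

\section{Introduction}

An invariant evolution of polygons induces a differential-difference equation on their geometric invariants. For twisted polygons in centro-affine $\RR^m$, the relevant Hamiltonian structure is the lattice $W_m$-algebra, a discrete counterpart of the second Adler--Gel'fand--Dikii bracket. Integrable evolutions arise when this bracket is paired with a compatible one. It is therefore of interest to know how many such companions it has, and whether they exist for other Lie algebras.

Lattice $W$-algebras were obtained by a difference Drinfeld--Sokolov reduction in \cite{FRS,SS}. Mar\'i Beffa and Wang \cite{MW} realized the $W_m$ bracket on twisted polygons and found a second Poisson bracket. Calini and Mar\'i Beffa \cite{CM} proved that the two are compatible for every $m$. They wrote the second bracket as the $(1,1)$ entry of a commutator of frame matrices, and conjectured that the entries of this commutator give no further Poisson brackets. Izosimov and Mar\'i Beffa \cite{IM} later described the first bracket by pseudo-difference operators. Mar\'i Beffa \cite{MB} then recovered the pencil by rescaling the lowest coefficient of the operator, and constructed commuting Hamiltonians for it.

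For general $m$, these works concern a single pencil. Wider families have been studied in low dimensions. For $m=3$, free constants are inserted in the Hamiltonian operator in \cite[\S6.1]{MW}. For $m=2$ one has the brackets of the dressing chain \cite{VS}. Their constant parts were classified in \cite{EKV}, which is essentially the case $m=2$ of our Theorem~\ref{triangular}. Scalar lattice brackets of low order are classified in \cite{DKVW}.

In this article we classify companions in every dimension. We exhibit $(m-1)N$ local Poisson brackets compatible with the $W_m$ bracket, indexed by intervals. A linear combination of them is Poisson exactly when its intervals satisfy a non-overlapping condition. For $N\ge\max(5,m+1)$, these combinations account for all companions with the triangular form of the known ones (Theorem~\ref{triangular}). In particular, the $N$ summands of the second bracket can be weighted independently, and the theorem of \cite{CM} is the case of equal weights. We then replace triangularity by shift invariance. For $N>2m$, the companions of degree at most two form exactly two pencils, exchanged by reversing the polygon and equal when $m=2$ (Theorem~\ref{invariant}). For these $N$, the conjecture of \cite{CM} is therefore true except for the $(m,m)$ entry (Corollary~\ref{entries}). Finally, Theorem~\ref{ade} extends the non-overlapping criterion to all simply laced Lie algebras. Under a growth condition, it also shows that a shift-invariant local companion exists only in type $A$.

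Three observations drive the proofs. First, the $W_m$ bracket is a log-canonical bracket plus terms indexed by rectangles. Rescaling coordinates then produces companions, as a single rescaling does in \cite{MB}. Second, every compatible bivector of degree at most two comes from an affine change of coordinates and an overall factor. Here we use the monomial analysis of deformations of log-canonical brackets developed in \cite{MPS,LM}. Third, the quantum Cartan matrix is positive definite near $q=1$. This positivity excludes the shift-invariant changes of coordinates that are not rescalings.

\subsection*{Outline.} \S2 recalls the two known brackets and illustrates the results for $m=3$. \S3 computes the brackets in coordinates. \S4 describes the compatible bivectors and classifies triangular companions. \S5 treats shift-invariant companions, and \S6 the other Dynkin diagrams. We close with some open questions.

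\section{Background: Hamiltonian evolutions of polygons}

\subsection{Moving frames and invariants}
Fix $m\ge2$ and $N$ coprime to $m$. A twisted $N$-gon is a map $\gamma:\ZZ\to\RR^m$ with $\gamma_{n+N}=M\gamma_n$ for some $M\in\mathrm{SL}(m,\RR)$. We assume that it is parametrized by arc length, so that the frames $\rho_n=(\gamma_n,\dots,\gamma_{n+m-1})$ have determinant $1$. Then
\[
\gamma_{n+m}=a_n^{m-1}\gamma_{n+m-1}+\dots+a_n^1\gamma_{n+1}+(-1)^{m-1}\gamma_n,
\]
and the $N$-periodic invariants $a_n^r$ are coordinates on the moduli space. We write $T$ for the shift $n\mapsto n+1$.

A vector field $X$ on polygons has frame matrices $Q_n^X=\rho_n^{-1}X(\rho_n)$. It preserves arc length when these are traceless. We take the following from \cite{MW} and \cite[\S\S3--4]{CM}. For each function $f$ of the invariants there is a unique arc length-preserving field $X^f$ whose frame matrices $Q_n^f$ satisfy
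\begin{equation}\label{firstrow}
(Q_n^f)_{1,r+1}=(-1)^m\,\partial f/\partial a_n^r,\qquad 0<r<m.
\end{equation}
These conditions fix $X_n^f$ modulo $\gamma_n$. The trace condition fixes the rest, because $1+T+\dots+T^{m-1}$ is invertible. The two brackets are
\begin{equation}\label{two}
\{f,h\}_R=X^f(h),\qquad \{f,h\}_0=\frac12\sum_{n=1}^N[Q_n^h,Q_n^f]_{1,1}.
\end{equation}
We use the fact that $\{\,,\}_R$ is Poisson. We do not assume this of $\{\,,\}_0$.

We identify brackets with bivectors and write $\pi$ for $\{\,,\}_R$. A \emph{companion} of $\pi$ is a bivector $\beta$ whose Schouten brackets $[\pi,\beta]$ and $[\beta,\beta]$ vanish. The \emph{degree} of a polynomial bivector is the largest degree of the bracket of two coordinates. All identities below are polynomial, so we work over $\CC$.

\subsection{Example ($m=3$)}
Put $k_n=a_n^1$ and $\tau_n=a_n^2$. The bracket $\pi$ of two coordinates is a constant multiple of their product, plus a further term in four cases:
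\[
(k_n,k_{n+1}):-\tau_n,\quad (k_n,\tau_{n+1}):1,\quad (\tau_n,k_{n+2}):1,\quad (\tau_n,\tau_{n+1}):k_{n+1}.
\]
The first three terms make up $2\{\,,\}_0$. We will see that for every $N$-periodic sequence $c_n$, each of the following lines lists the nonzero brackets of a companion:
\begin{align*}
\{k_n,k_{n+1}\}&=-c_n\tau_n,&\{k_n,\tau_{n+1}\}&=c_n,&\{\tau_n,k_{n+2}\}&=c_{n+1};\\
\{\tau_n,\tau_{n+1}\}&=c_nk_{n+1},&\{k_n,\tau_{n+1}\}&=c_n,&\{\tau_n,k_{n+2}\}&=c_n.
\end{align*}

\section{Hamiltonian structures in coordinates}

Put $a_{ij}=a_i^{j-i}$ for $0<j-i<m$. Put $a_{ii}=(-1)^{m-1}$, $a_{i,i+m}=-1$, and $a_{ij}=0$ otherwise. Then $\sum_ja_{ij}\gamma_j=0$ for all $i$. The point $(i,j)$ has \emph{level} $j-i$ and \emph{time} $i+j$. In terms of level $r$ and time $k$, the coordinates $a_x$ are indexed by
\[
\Lambda=\{(r,k):0<r<m,\ k\in\ZZ/2N,\ k\equiv r \bmod 2\}.
\]
Let $\Lambda'$ be the analogous set with $k\not\equiv r$.

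For $0<j-i<m$, the \emph{cell} $z=[i,j]$ is the unit square with opposite corners $z^-=(i,j)$ and $z^+=(i+1,j+1)$. Its center has level $j-i$ and time $i+j+1$. Thus cells modulo the period are the points of $\Lambda'$.

On functions on $\Lambda\cup\Lambda'$, with orthonormal basis $e_{(r,k)}$, define
\[
qe_{(r,k)}=e_{(r,k+1)},\qquad Ce_{(r,k)}=(q+q^{-1})e_{(r,k)}-e_{(r-1,k)}-e_{(r+1,k)},
\]
omitting terms of level $0$ or $m$. The operator $C$ is the quantum Cartan matrix. Its eigenvalues are $2\cos(\pi s/N)-2\cos(\pi l/m)$ with $0<l<m$, so it is invertible. Set
\[
\Phi=(q-q^{-1})C^{-1},\qquad\text{so that}\qquad \Phi Ce_z=e_{z^+}-e_{z^-}.
\]
A skew-symmetric operator $\Psi$ on $\CC^\Lambda$, such as $\Phi$, defines a log-canonical Poisson bracket $\pi_\Psi(a_x,a_y)=\langle\Psi e_x,e_y\rangle a_xa_y$.

A \emph{box} is a rectangle of cells
\[
B=\{[p,p']:i\le p<k,\ j\le p'<l\},\qquad i<k\le j<l\le i+m.
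\]
For such a box, and for a cell $z$, put
\[
\pi_B=-a_{il}a_{kj}\,\frac{\partial}{\partial a_{ij}}\wedge\frac{\partial}{\partial a_{kl}},\qquad \beta_z=\sum_{B\ni z}\pi_B .
\]

\begin{proposition}\label{formula}
We have $\pi=\pi_\Phi+\sum_B\pi_B$, summed over boxes modulo the period. For $z=[n-1,n+r-1]$,
\begin{equation}\label{partial}
\beta_z(f,h)=\sum_{s=1}^r[Q_n^h,Q_n^f]_{s,s}.
\end{equation}
In particular, $2\{\,,\}_0$ is the sum of the $N$ bivectors $\beta_z$ of level $1$.
\end{proposition}

\begin{proof}
Let $f=a_x$ with $x=(i,j)$. We write the contribution of this one pair; a sum over its translates by the period is understood. Put
\[
V=\sum_{l>j}a_{il}\gamma_l=-\sum_{l\le j}a_{il}\gamma_l .
\]
Let $\gamma_n^*$ be the first row of $\rho_n^{-1}$, which annihilates $\gamma_{n+1},\dots,\gamma_{n+m-1}$. The first sum gives $\gamma_n^*(V)=0$ for $i<n<j$. The second gives $\gamma_n^*(V)=0$ for $j-m<n<i$, and $\gamma_i^*(V)=(-1)^m$. By \eqref{firstrow},
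\begin{equation}\label{field}
X_l^f=\delta_{lj}V+c_l\gamma_l .
\end{equation}
Suppose that $\gamma_j$ belongs to the frame $\rho_n$. Then $V$ is expressed in this frame by the first sum if $i<n$, and by the second if $i\ge n$. So the off-diagonal entries of $Q_n^f$ lie in the column of $\gamma_j$, and the entry in the row of $\gamma_l$ is
\begin{equation}\label{offdiag}
a_{il}\,(\one_{i<n}\one_{l>j}-\one_{i\ge n}\one_{l<j}).
\end{equation}
By the trace condition, the $c_l$ and the diagonal entries are constant multiples of $a_x$.

Now apply $X^f$ to $\sum_la_{kl}\gamma_l=0$, using the first sum for $V$ if $k\ge i$ and the second if $k<i$. Only $\gamma_k,\dots,\gamma_{k+m}$ occur, and they satisfy a single linear relation. Hence, for some $b_k$ and all $k\le l\le k+m$,
\begin{gather*}
X^f(a_{kl})=a_{il}a_{kj}(\one_{k<i}\one_{l<j}-\one_{k>i}\one_{l>j})+\psi(k,l)\,a_{kl},\\
\psi(k,l)=a_x(\one_{k<i}\delta_{lj}-\delta_{ki}\one_{l>j})+b_k-c_l .
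\end{gather*}
The first term gives $\sum_B\pi_B$. On levels $0$ and $m$ it vanishes, as does the left side, so $\psi$ vanishes there. For $z=[k,l]$ we therefore get
\begin{align*}
\langle Ce_z,\psi\rangle&=\psi(k,l)+\psi(k+1,l+1)-\psi(k+1,l)-\psi(k,l+1)\\
&=a_x(\delta_{x,z^-}-\delta_{x,z^+})=a_x\langle Ce_z,\Phi e_x\rangle .
\end{align*}
Since $C$ is invertible, $\psi=a_x\Phi e_x$. This proves the first formula.

The right side of \eqref{partial} equals $\sum_{s\le r<s'}\big((Q_n^h)_{ss'}(Q_n^f)_{s's}-(Q_n^f)_{ss'}(Q_n^h)_{s's}\big)$. For $f=a_{ij}$ and $h=a_{kl}$ with $j\le l$, formula \eqref{offdiag} turns this into
\[
-a_{il}a_{kj}\,\one_{i<n\le k}\,\one_{j<n+r\le l}.
\]
These inequalities say that the box contains $z$.
\end{proof}

\section{Compatible bivectors and linear spaces of brackets}

\subsection{Bivectors commuting with $\pi$}
For $w\in\ZZ^\Lambda$ and $\xi\in\bigwedge\CC^\Lambda$, let $a^w\xi$ be the multivector obtained by reading $e_x$ as $a_x\partial/\partial a_x$. We call $w$ its \emph{exponent}, and a point $x$ with $w(x)=-1$ a \emph{pole} of $w$. The multivector is polynomial exactly when $w\ge-1$ and $\xi$ is divisible by $e_x$ at each pole. The exponent of $\pi_B$ is $-\sum_{z\in B}Ce_z$. We call the multiples of $\pi_{\{z\}}$ \emph{cell terms}.

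For $\xi,\xi'\in\bigwedge^2\CC^\Lambda$ we have, up to signs fixed by convention,
\begin{gather}
[a^w\xi,a^{w'}\xi']=a^{w+w'}(\iota_{w'}\xi\wedge\xi'+\iota_w\xi'\wedge\xi),\label{schouten}\\
[\pi_\Psi,a^w\xi]=a^w\,\Psi w\wedge\xi,\qquad L_{a^we_y}\pi_\Phi=a^w\,\Phi w\wedge e_y .\notag
\end{gather}

Let $d_0=0,d_1,\dots,d_m=0$ be a strictly concave sequence. Give the coordinates of level $r$ the \emph{height} $d_r$, and give $a^w\xi$ the height of $a^w$. Then $\pi_\Phi$ has height $0$, and each $\pi_B$ has negative height. Unless stated otherwise we take $d_r=r(m-r)/2$, for which $\pi_B$ has height $-|B|$.

In this subsection we assume $N\ge5$.

\begin{lemma}\label{koszul}
Let $a^w\xi\ne0$ be a polynomial bivector of degree at most two that commutes with $\pi_\Phi$, and let $w\neq0$. Then either it is a cell term, or $w$ has a single pole $y$ and $a^w\xi$ is a multiple of $L_{a^we_y}\pi_\Phi$.
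\end{lemma}

\begin{proof}
Since $\sum_xw(x)\le0$, there are one or two poles, and the positive entries of $w$ add up to at most $2$. The kernel of $\Phi$ consists of the functions constant on each level, so $\Phi w\ne0$. The entries of $\Phi w$ add up to zero on each level, so $\Phi w\wedge e_y\ne0$ for all $y$. If $y$ is the only pole, then $e_y$ divides $\xi$ and $\Phi w\wedge\xi=0$. Hence $\xi$ is a multiple of $\Phi w\wedge e_y$.

Suppose there are two poles $x,y$. Then $\xi$ is a multiple of $e_x\wedge e_y$. It follows that $x$ and $y$ lie on one level and that $\Phi w=\lambda(e_y-e_x)$. Applying $C$, we find that on this level
\[
(q-q^{-1})w=\lambda(q+q^{-1})(e_y-e_x).
\]
So $w=-1+\lambda$ on the open arc from $x$ to $y$, and $w=-1-\lambda$ on the open arc from $y$ to $x$. These values cannot both be nonnegative. Thus one arc is empty, say $x=z^-$ and $y=z^+$. The other arc has at least three points, so $\lambda=-1$. Then $\Phi(w+Ce_z)=0$. Each level has a point where both $w$ and $Ce_z$ vanish, so $w=-Ce_z$.
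\end{proof}

\begin{lemma}\label{logcan}
If $\pi_\Psi$ commutes with all cell terms, then $\Psi Ce_z=\lambda(e_{z^+}-e_{z^-})$ for a constant $\lambda$. That is, $\Psi=\lambda\Phi$.
\end{lemma}

\begin{proof}
The vector $\Psi Ce_z$ lies in the span of $e_{z^\pm}$ and is orthogonal to $Ce_z$. So it equals $\lambda_z\Phi Ce_z$ for some $\lambda_z$. Skew-symmetry gives $(\lambda_z-\lambda_{z'})\langle\Phi Ce_z,Ce_{z'}\rangle=0$. The pairing is nonzero for $z=(r,k)$ and $z'=(r,k+2)$ or $(r\pm1,k+1)$. These steps connect $\Lambda'$.
\end{proof}

Given numbers $c_z$, $z\in\Lambda'$, put $c(B)=\sum_{z\in B}c_z$. Let $E_c=\sum_x\varepsilon_xa_x\partial/\partial a_x$, where $C\varepsilon=-c$. Then $L_{E_c}\pi_\Phi=0$ and $L_{E_c}\pi_B=c(B)\pi_B$, so
\begin{equation}\label{euler}
L_{E_c}\pi=\sum_zc_z\beta_z,\qquad L_{E_c}^2\pi=\sum_Bc(B)^2\pi_B .
\end{equation}

\begin{definition}
A bivector is \emph{triangular} if, for $r\le s$, the bracket of $a_n^r$ and $a_{n'}^s$ is a linear combination of $a_n^ra_{n'}^s$ and of products $a_p^{r-t}a_{p'}^{s+t}$ with $t\ge1$. Here $p$ and $p'$ are arbitrary, and $a^0$ and $a^m$ are constants.
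\end{definition}

Both brackets \eqref{two} are triangular, and so is every $\beta_z$. The definition requires neither locality nor shift invariance.

\begin{proposition}\label{cocycle}
If $\beta$ has degree at most two and $[\pi,\beta]=0$, then $\beta=\lambda\pi+L_v\pi$ for a constant $\lambda$ and an affine vector field $v$. If $\beta$ is triangular, we can take $v=E_c$.
\end{proposition}

\begin{proof}
Write $\beta=\pi_\Psi+\beta'$, where $\beta'$ collects the nonzero exponents. Suppose that the largest height in $\beta'$ exceeds $-1$. Comparing exponents in $[\pi,\beta]=0$ shows that each term of this height commutes with $\pi_\Phi$. By Lemma~\ref{koszul}, the sum of these terms is $L_v\pi_\Phi$ for an affine $v$ of the same height. Subtracting $L_v\pi$ removes them and changes only terms of lower height. So we may assume that $\beta'$ has height at most $-1$.

The part of $\beta$ with exponent $-Ce_z$ is a cell term, and therefore commutes with $\pi_\Phi$. The same exponent in $[\pi,\beta]=0$ then gives $[\pi_{\{z\}},\pi_\Psi]=0$. By Lemma~\ref{logcan}, $\Psi=\lambda\Phi$.

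Subtract $\lambda\pi$, and then a suitable $L_{E_c}\pi$ to remove the cell terms. The remainder has height at most $-1$. Its highest terms can be removed as before, and this creates no cell terms. There are finitely many exponents of degree at most two, so the process ends.

In a triangular bivector every nonzero exponent has two poles. In that case only $\lambda\pi$ and $L_{E_c}\pi$ are subtracted.
\end{proof}

\subsection{The triangular companions}
Call a periodic set of cells \emph{admissible} if no box contains two of its elements. Read the cells $[i,j]$ as intervals. Then admissibility says that any two of them either share at most one point, or have a union of length at least $m$.

\begin{theorem}\label{triangular}
Let $N$ be coprime to $m$.
\begin{enumerate}
\item If the support of $c$ is admissible, then $\lambda\pi+\sum_zc_z\beta_z$ is Poisson for every $\lambda$.
\item If $N\ge\max(5,m+1)$, then every triangular companion of $\pi$ has this form, with admissible support.
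\end{enumerate}
\end{theorem}

\begin{proof}
For any vector field $v$, differentiating $[\pi,\pi]=0$ twice gives
\begin{equation}\label{second}
[\pi,L_v\pi]=0,\qquad [L_v\pi,L_v\pi]=-[\pi,L_v^2\pi].
\end{equation}
If the support of $c$ is admissible, then
\begin{equation}\label{squares}
c(B)^2=\sum_{z\in B}c_z^2\qquad\text{for every box }B.
\end{equation}
By \eqref{euler} this gives $L_{E_c}^2\pi=L_{E_{c^2}}\pi$, which commutes with $\pi$. This proves (1).

Conversely, a triangular companion equals $\lambda\pi+L_{E_c}\pi$ by Proposition~\ref{cocycle}. By \eqref{second}, the triangular bivector $L_{E_c}^2\pi$ commutes with $\pi$. So it equals $\lambda'\pi+L_{E_{c'}}\pi$. For $N>m$ the $\pi_B$ are nonzero and have distinct nonzero exponents. Hence $\lambda'=0$ and $c(B)^2=c'(B)$ for all $B$. Boxes with one cell give $c'=c^2$, so \eqref{squares} holds.

Suppose that some box contains two cells of the support, and take a smallest such box $B$. Any two cells of the support in $B$ are opposite corners of $B$. So there are exactly two of them, $z$ and $z'$. Now \eqref{squares} gives $2c_zc_{z'}=0$, a contradiction.
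\end{proof}

\begin{corollary}\label{spaces}
The $N$ summands $[Q_n^h,Q_n^f]_{1,1}$ of $2\{\,,\}_0$ are Poisson brackets, compatible with each other and with $\{\,,\}_R$. The same holds for the $N$ entries $[Q_n^h,Q_n^f]_{m,m}$.

For $N\ge\max(5,m+1)$, each of these families spans, together with $\pi$, a space of dimension $N+1$. Every other linear space of triangular Poisson brackets containing $\pi$ has smaller dimension.
\end{corollary}

\begin{proof}
The cells of level $1$ form an admissible set, and so do those of level $m-1$. Since commutators are traceless, \eqref{partial} gives the first two claims.

By Theorem~\ref{triangular}, the triangular companions form a finite union of linear spaces, one for each admissible set $S$. A linear space of companions lies in one of them. Two nested intervals lie in a common box, so the intervals in $S$ have distinct left endpoints. Hence $S$ has at most $N$ cells per period. If it has $N$, then $S=\{[i,\sigma(i)]\}$ with $\sigma$ strictly increasing and $\sigma(i+N)=\sigma(i)+N$. This forces $\sigma(i)=i+r$. Consecutive intervals then lie in a common box unless $r=1$ or $r=m-1$.
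\end{proof}

\section{The shift-invariant pencils}

Let $\beta^{(r)}$ be the sum of the $\beta_z$ of level $r$, so that $\beta^{(1)}=2\{\,,\}_0$. Reversing the polygon acts by $a_{ij}\mapsto(-1)^ma_{-i-m,-j}$. It sends $\pi$ to $-\pi$ and $\beta^{(1)}$ to $-\beta^{(m-1)}$.

\begin{theorem}\label{invariant}
Let $N>2m$ be coprime to $m$. The shift-invariant companions of $\pi$ of degree at most two are exactly the brackets
\[
\lambda\pi+c\,\beta^{(1)}\qquad\text{and}\qquad\lambda\pi+c\,\beta^{(m-1)},\qquad \lambda,c\in\CC .
\]
\end{theorem}

We first extract a consequence of the Jacobi identity.

\begin{lemma}\label{isotropy}
Let $v=\sum_yg_ye_y$ be an affine vector field, where $y$ is the only pole of each exponent in $g_y$. Suppose that $\pi_\Psi+L_v\pi_\Phi$ is Poisson for some $\Psi$. Let $y\ne y'$, and let $a^W$ be a monomial of $\pi_\Phi(g_y,g_{y'})$ with poles at $y$ and $y'$. Then $W=-Ce_z$ for some cell $z$.
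\end{lemma}

\begin{proof}
Suppose that $W=w+w'$ is a sum of two exponents of the bivector. Then, up to order, $w$ has its pole at $y$ and vanishes at $y'$, while $w'$ has its pole at $y'$ and vanishes at $y$. By \eqref{schouten},
\[
[a^w\Phi w\wedge e_y,\;a^{w'}\Phi w'\wedge e_{y'}]=\langle\Phi w,w'\rangle\,a^W\,e_y\wedge\Phi W\wedge e_{y'} .
\]
Sum over all such pairs. The $W$-component of the Jacobi identity is a nonzero multiple of $e_y\wedge\Phi W\wedge e_{y'}$, which must therefore vanish. Now apply Lemma~\ref{koszul} to $a^We_y\wedge e_{y'}$.
\end{proof}

We also need the symbol of $\Phi$. Put $\phi_{rs}(n)=\langle\Phi e_{(r,k)},e_{(s,k+n)}\rangle$, so that $\phi_{rs}=\phi_{sr}$ and $\sum_n\phi_{rs}(n)=0$. Let $\vartheta\in\frac{\pi}{N}\ZZ$ with $0<\vartheta<\pi/m$, and let $r\le s$. Inverting the tridiagonal matrix $C$ gives
\begin{equation}\label{symbol}
\sum_n\phi_{rs}(n)e^{\ii n\vartheta}=2\ii H_{rs}(\vartheta),\qquad H_{rs}(\vartheta)=H_{sr}(\vartheta)=\frac{\sin r\vartheta\,\sin(m-s)\vartheta}{\sin m\vartheta}.
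\end{equation}
Since $N>2m$, this applies to $\vartheta=\pi/N$ and to $\vartheta=2\pi/N$.

\begin{proof}[Proof of Theorem~\ref{invariant}]
The listed brackets are companions by Theorem~\ref{triangular}. Conversely, Proposition~\ref{cocycle} writes a given companion as $\lambda\pi+L_v\pi$. Then $L_v\pi$ is Poisson. By \eqref{second} and the same proposition,
\begin{equation}\label{key}
L_v^2\pi=\lambda'\pi+L_{v'}\pi .
\end{equation}
Averaging over the shift, we may assume that the affine fields $v$ and $v'$ are shift-invariant.

\smallskip
\emph{Step 1: $v$ and $v'$ do not mix levels.}
Suppose that $v$ has a nonzero block
\[
v^{rs}=\sum_{k,l}\kappa(l-k)\,a_{(s,l)}\,\partial/\partial a_{(r,k)},\qquad r\ne s.
\]
Choose strictly concave heights with $d_s>d_r$, such that the differences $d_{s'}-d_{r'}$, for $r'\ne s'$ in $\{1,\dots,m-1\}$, are all distinct. Replace $v^{rs}$ by the nonzero block of largest height. Then $L_{v^{rs}}\pi_\Phi$ is the highest part of $L_v\pi$, so it is Poisson.

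Put $b_l=a_{(s,l)}$ and $g_k=\sum_l\kappa(l-k)b_l/a_{(r,k)}$. No exponent $-Ce_z$ has two positive units on one level. So Lemma~\ref{isotropy} gives $\pi_\Phi(g_k,g_{k'})=0$ for all $k,k'$. That is,
\begin{multline*}
\sum_{l,l'}\kappa(l-k)\kappa(l'-k')\big(\phi_{ss}(l'-l)-\phi_{rs}(k'-l)\\
-\phi_{rs}(l'-k)+\phi_{rr}(k'-k)\big)\,b_lb_{l'}=0 .
\end{multline*}
Let $p,p'\in\frac\pi N\ZZ$ with $\vartheta=p-p'\in\{\pi/N,2\pi/N\}$. Polarize by replacing $b_lb_{l'}$ with $e^{\ii(pl+p'l')}+e^{\ii(p'l+pl')}$. Then multiply by $e^{-\ii(pk+p'k')}$ and sum over $k$ and $k'$. The first exponential contributes zero, because each $\phi$ has sum zero. With $\hat\kappa(p)=\sum_n\kappa(n)e^{\ii pn}$, the second gives
\begin{equation}\label{ratio}
(H_{rr}+H_{ss})(\vartheta)\,\hat\kappa(p)\hat\kappa(p')=H_{rs}(\vartheta)\big(\hat\kappa(p)^2+\hat\kappa(p')^2\big).
\end{equation}
As $H_{rs}(\pi/N)>0$, one zero of $\hat\kappa$ would force $\hat\kappa=0$. So $\hat\kappa$ vanishes nowhere.

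Equation \eqref{ratio} is symmetric in $r$ and $s$, so let $r<s$. On $(0,\pi/m)$ the matrix $H=\sin\vartheta\cdot C(e^{\ii\vartheta})^{-1}$ is positive definite. We can therefore write
\[
\frac{H_{rr}+H_{ss}}{H_{rs}}=\frac{\sin(m-r)\vartheta}{\sin(m-s)\vartheta}+\frac{\sin s\vartheta}{\sin r\vartheta}=2\cosh\eta(\vartheta),\qquad\eta>0 .
\]
Both fractions are strictly decreasing, since $t\cot t$ decreases on $(0,\pi)$. Thus $0<\eta(2\pi/N)<\eta(\pi/N)$. On the other hand, \eqref{ratio} says that $\hat\kappa(p)/\hat\kappa(p-\vartheta)=e^{\pm\eta(\vartheta)}$. Composing two steps of length $\pi/N$ gives $\eta(2\pi/N)\in\{0,2\eta(\pi/N)\}$, a contradiction.

It follows that $L_v^2\pi-\lambda'\pi$ has no terms of positive height, for any choice of heights. If $v'$ mixed levels, we could choose heights as above, and the highest part of $L_{v'}\pi$ would be such a term. So $v'$ does not mix levels either.

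\smallskip
\emph{Step 2: the linear parts of $v$ and $v'$ are scalar on each level.}
Fix $r$, and put $\hat a_p=\sum_na_n^re^{-2\pi\ii pn/N}$ for $p\in\ZZ/N$. The linear parts of $v$ and $v'$ multiply $\hat a_p$ by numbers $\mu(p)$ and $\mu'(p)$. In these coordinates,
\[
\pi_\Phi(\hat a_p,\hat a_{p'})=\frac1N\sum_s\hat\phi_s\,\hat a_{p-s}\hat a_{p'+s},\qquad \hat\phi_s=\sum_n\phi_{rr}(n)e^{\ii\pi ns/N}=-\hat\phi_{-s}.
\]
The function $H_{rr}=1/(\cot r\vartheta+\cot(m-r)\vartheta)$ is positive and strictly increasing on $(0,\pi/m)$. So $\hat\phi_1$ and $\hat\phi_1\pm\hat\phi_2$ are nonzero.

The linear part of $v$ acts on a monomial $\hat a_k\hat a_{k'}$ of the above bracket with eigenvalue $e=\mu(k)+\mu(k')-\mu(p)-\mu(p')$. Define $e'$ from $\mu'$ in the same way. The part of \eqref{key} of height zero says that $e^2=\lambda'+e'$ for each monomial with nonzero coefficient. Put $\Delta_p=\mu(p+1)-2\mu(p)+\mu(p-1)$, and define $\Delta'_p$ likewise. We use four monomials:
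\[
\begin{array}{c|c|c|c}
\text{bracket of}&\text{monomial}&N\cdot\text{coefficient}&e\\ \hline
\hat a_p,\ \hat a_{p+1}&\hat a_p\hat a_{p+1}&-\hat\phi_1&0\\
\hat a_p,\ \hat a_{p+1}&\hat a_{p-1}\hat a_{p+2}&\hat\phi_1-\hat\phi_2&\Delta_p+\Delta_{p+1}\\
\hat a_{p-1},\ \hat a_{p+2}&\hat a_p\hat a_{p+1}&-\hat\phi_1-\hat\phi_2&-\Delta_p-\Delta_{p+1}\\
\hat a_{p-1},\ \hat a_{p+1}&\hat a_p^2&-\hat\phi_1&-\Delta_p
\end{array}
\]
The first row gives $\lambda'=0$. The next two give $\Delta_p+\Delta_{p+1}=\Delta'_p+\Delta'_{p+1}=0$. The last gives $\Delta_p^2=-\Delta'_p$. Adding this for $p$ and $p+1$, we get $2\Delta_p^2=0$. Hence $\Delta=\Delta'=0$, and the periodic functions $\mu$ and $\mu'$ are constant.

\smallskip
\emph{Step 3: $v$ has no constant part.}
We now have $v=\sum_{r,n}(\varepsilon_ra_n^r+b^r)\,\partial/\partial a_n^r$, and $v'$ has the same form. Suppose that the cyclic distance from $0$ to $n$ exceeds $m/2$. Then no box contributes to $\pi(a_0^r,a_n^r)$, which equals $\phi_{rr}(2n)a_0^ra_n^r$. The constant term of \eqref{key} on this pair gives $2(b^r)^2\phi_{rr}(2n)=0$.

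So if $b^r\neq0$, then $\phi(T)=\sum_n\phi_{rr}(2n)T^n$ involves only $|n|\le m/2$. The formula for $C^{-1}$ used in \eqref{symbol} gives
\[
(T^m-1)\,\phi(T)\equiv(T^r-1)(T^{m-r}-1)\pmod{T^N-1}.
\]
All exponents lie in $[-m/2,3m/2]$, which contains at most $N$ integers. So this is an equality of Laurent polynomials. It fails at a primitive $m$-th root of unity. Hence $b^r=0$.

\smallskip
Thus $v=E_c$, where $c$ is constant on each level. By Theorem~\ref{triangular} its support is admissible. By the proof of Corollary~\ref{spaces}, the support is empty, level $1$, or level $m-1$.
\end{proof}

We can now answer the question raised in \cite[\S4]{CM}.

\begin{corollary}\label{entries}
Let $N>2m$ be coprime to $m$, and let $\Xi$ be a constant $m\times m$ matrix. If
\[
\beta_\Xi(f,h)=\sum_{n=1}^N\tr\big(\Xi\,[Q_n^h,Q_n^f]\big)
\]
is Poisson, then it lies in one of the two pencils of Theorem~\ref{invariant}. A single entry $\sum_n[Q_n^h,Q_n^f]_{s,s'}$ is a nonzero Poisson bracket if and only if $s=s'=1$ or $s=s'=m$.
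\end{corollary}

\begin{proof}
The bivector $\beta_\Xi$ is shift-invariant. It has degree at most two, because the entries of $Q_n^{a_x}$ are affine. It remains to show that $[\pi,\beta_\Xi]=0$, for which we follow the method of \cite{CM}.

Let $f=a_{ij}$ and $h=a_{kl}$, and put $Z=[X^f,X^h]-X^{\{f,h\}_R}$. By the Jacobi identity $Z$ annihilates the invariants, so $Z_n=\zeta\gamma_n$ for a traceless matrix $\zeta$. The function $\{f,h\}_R$ involves only coordinates with second index $j$ or $l$. By \eqref{field}, $\gamma_n$ is then an eigenvector of $\zeta$ for all $n\not\equiv j,l\pmod N$. For a generic polygon, $m+1$ of these vertices are in general position, since $N-2\ge m+1$. So $\zeta=0$ and $Z=0$.

Now $\beta_\Xi(f,h)=d\theta(X^f,X^h)$, where $\theta(X)=\sum_n\tr(\Xi Q_n^X)$. Since $Z=0$, the identity $dd\theta=0$, evaluated on three fields $X^{a_x}$, says that $[\pi,\beta_\Xi]=0$. So Theorem~\ref{invariant} applies.

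The $(s,s)$ entry gives $\beta^{(s)}-\beta^{(s-1)}$, where $\beta^{(0)}=\beta^{(m)}=0$. Its support is admissible only for $s=1$ and $s=m$. For the other entries, grade polynomials by level modulo $m$. By \eqref{offdiag}, the $(s,s')$ entry has grade $r+r'+s-s'$ on coordinates of levels $r$ and $r'$. In both pencils this grade is $r+r'$. So for $s\ne s'$ the entry can be Poisson only if it vanishes.
\end{proof}

\begin{remark}
Some restriction on $N$ is needed in Theorem~\ref{invariant}. For $m=2$, $N=3$ and $v=\sum_n\partial/\partial a_n^1$, we have $L_v^2\pi=-2\beta^{(1)}$, so $L_v\pi$ is a further companion. Nor can triangularity and shift invariance both be dropped. Indeed, $\pi$ has degree at most one in each coordinate, so every $\partial\pi/\partial a_x$ is a companion by \eqref{second}.
\end{remark}

\section{Lattice $W$-algebras of other types}

\subsection{The bracket}
Let $\g$ be a simple, simply laced Lie algebra with Coxeter number $\h$. Denote its simple roots by $\alpha_i$, its fundamental weights by $\omega_i$, and their sum $\sum_i\omega_i$ by $\varrho$. We now work on the infinite lattice. Levels are the nodes of the Dynkin diagram, times are integers, and $\Lambda,\Lambda'$ are the two parity classes. The operator $C$ is $q+q^{-1}$ minus the adjacency matrix, and $T=q^2$. Let $\Phi$ be the average of the expansions of $(q-q^{-1})C^{-1}$ in powers of $q$ and of $q^{-1}$. It is skew-symmetric, and $\Phi C=C\Phi=q-q^{-1}$.

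Take Laurent variables $Y_x$, $x\in\Lambda$, with the bracket $\pi_\Phi$, and put $A_z=Y^{Ce_z}$. Let $\mathcal K_i$ be generated by the $Y_x^{\pm1}$ with $x$ off level $i$, and by the elements $G_x=Y_x(1+A_{qx}^{-1})$ with $x$ on level $i$. The bracket of two generators is a multiple of their product, except for the pairs $G_{z^-},G_{z^+}$. These have the extra term $-Y_{z^-}Y_{z^+}A_z^{-1}$, which lies in $\mathcal K_i$. So $\mathcal W=\bigcap_i\mathcal K_i$ is a Poisson algebra. Following the screening description of \cite{FR}, we take it as the lattice $W$-algebra of $\g$. Its quantization is studied in \cite{HL}.

A monomial is \emph{dominant} if it has no negative exponents. For $x=(i,k)$ put $x^*=(i^*,k+\h)$, where $\omega_{i^*}$ is the dual of $\omega_i$. We use the following results of Frenkel and Mukhin \cite[\S\S4--6]{FM}. The algebra $\mathcal W$ is freely generated by the fundamental $q$-characters $F_x$, $x\in\Lambda$, and each of its nonzero elements contains a dominant monomial. Moreover:
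\begin{enumerate}
\item[(a)] $F_x=Y_x(1+A_{qx}^{-1}+\text{terms of degree at least two in the }A_z^{-1})$, and $Y_x$ is the only dominant monomial of $F_x$.
\item[(b)] $F_x-Y_x-Y_{x^*}^{-1}$ involves only times strictly between those of $x$ and $x^*$.
\end{enumerate}
In particular, there is a finitely supported $u_x:\Lambda'\to\ZZ_{\ge0}$ with
\[
Cu_x=e_x+e_{x^*}.
\]
Shifting by $q$, we define $u_z$ and $z^*$ for $z\in\Lambda'$ as well. In type $A$, the $u_x$ are the indicator functions of the maximal boxes.

The following observation is immediate from the form of $C$.
\begin{enumerate}
\item[(O)] If $u\ne0$ has finite support, then the earliest nonzero time slice of $Cu$ is that of $u$, moved one step earlier. Likewise, the latest slice of $Cu$ is that of $u$, moved one step later.
\end{enumerate}

Use the coordinates $a_x=F_x$, and write $\pi$ for the bracket of $\mathcal W$. From now on, $\pi_\Phi$ is the log-canonical bracket in these coordinates.

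\begin{lemma}\label{shape}
We have $\pi=\pi_\Phi+\sum_u\pi_u$. Here $\pi_u$ has exponent $-Cu$, and each $u$ is nonzero with $0\le u\le u_x$ for some $x$. All cell terms $\pi_{e_z}$ are nonzero, and $\pi(a_x,a_{x^*})=a_xa_{x^*}-1$.
\end{lemma}

\begin{proof}
Put $D_{xy}=\{F_x,F_y\}-\langle\Phi e_x,e_y\rangle F_xF_y$. By (a), it is $Y_xY_y$ times a polynomial in the $A_z^{-1}$ without constant term. Again by (a), its expansion in the $F$'s has only exponents $e_x+e_y-Cu\ge0$, with $u\ge0$ nonzero. For $x=z^-$ and $y=z^+$, the coefficient of $u=e_z$ is $-1$.

Take $x$ no later than $y$. By (O), every $z$ in the support of $u$ lies strictly between $x$ and $y$ in time. Define $\bar z$ by $\bar z^*=z$. Then $u_{\bar z}(y)=0$, and
\[
u(z)\le u(z)+u(\bar z)=\langle u_{\bar z},Cu\rangle\le u_{\bar z}(x).
\]
In particular $x$ lies between $\bar z$ and $z$ in time. So the identity $\langle u_{\bar z},Cu_x\rangle=\langle Cu_{\bar z},u_x\rangle$ reduces to $u_{\bar z}(x)=u_x(z)$. Thus $u\le u_x$.

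By (a) and (b), only two pairs of monomials of $F_x$ and $F_{x^*}$ have a dominant product. They are $(Y_x,Y_{x^*})$ and $(Y_{x^*}^{-1},Y_{x^*})$. Hence $D_{xx^*}$ is the constant $-\langle\Phi e_x,e_{x^*}\rangle$. Finally, $\langle\Phi e_x,e_{x^*}\rangle=\langle(q-q^{-1})u_x,e_{x^*}\rangle=1$ by (O).
\end{proof}

\subsection{Local companions}
Put $\beta_z=\sum_uu(z)\pi_u$. A polynomial bivector is \emph{local} if there is a uniform bound on the time differences among $x$, $y$ and the coordinates that occur in a nonzero bracket of $a_x$ and $a_y$. Give a coordinate of level $i$ the \emph{weight} $\omega_i$ and the height $(\omega_i,\varrho)$. A term $a^w\xi$ has the weight and height of $a^w$. A cell term of level $i$ thus has weight $-\alpha_i$ and height $-1$.

\begin{theorem}\label{ade}
Let $\g$ be simple and simply laced.
\begin{enumerate}
\item The local bivector $\sum_zc_z\beta_z$ is a companion of $\pi$ if and only if
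\begin{equation}\label{hammock}
\sum_{z:\,c_z\ne0}u_x(z)\le1\qquad\text{for all }x\in\Lambda .
\end{equation}
Nonzero solutions exist if and only if $\g\neq E_8$, and they can then be taken periodic.
\item Let $\beta\ne0$ be a shift-invariant local companion of $\pi$, none of whose terms has a nonzero dominant weight. Then $\g$ is of type $A$, and $\beta$ is a multiple of the sum of the $\beta_z$ over an end node of the diagram.
\end{enumerate}
The weight condition in (2) holds for all local companions of degree at most two. In type $A$ it also holds in degree three.
\end{theorem}

Call an exponent \emph{neutral} if it equals $Cu$ for an integral, finitely supported $u$. Its weight then lies in the root lattice. Lemmas~\ref{koszul}, \ref{logcan} and \ref{isotropy} hold here for neutral exponents of any degree. In their proofs, finiteness of the support replaces the count of positive entries. The only new case in Lemma~\ref{koszul} is an exponent without poles. In Lemma~\ref{logcan} we keep the first form of the conclusion.

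The next proof uses a normal form argument of the kind found in \cite{MPS,LM}.

\begin{proposition}\label{normal}
Let $\beta$ be a local companion whose exponents are neutral and of negative height. Write its cell terms as $c_z\pi_{e_z}$. Then $c$ satisfies \eqref{hammock}. In type $A$, moreover, $\beta=\sum_zc_z\beta_z$.
\end{proposition}

\begin{proof}
We first show that a polynomial vector field with neutral exponents of negative height has no constant or linear terms. By (O), $-e_y$ is not neutral. Suppose that $e_x-e_y$ is neutral. Since $e_y+e_{y^*}$ is neutral, we can move $y$ by powers of $*$ to a point $y'$, no earlier than $x$ and earlier than $x^*$. Then $e_x\pm e_{y'}=Cu'$ for some $u'$.

Suppose that $u'\ne0$, and put $u''=u_x-u'$, so that $Cu''=e_{x^*}\mp e_{y'}$. By (O), $u'$ is supported between $x$ and $y'$ in time, and $u''\neq0$ is supported between $y'$ and $x^*$. Both are restrictions of $u_x$, so both are nonnegative. By (O) again, $Cu'$ and $Cu''$ are both positive at $y'$, which is absurd. So $u'=0$ and $y'=x$. Since $*$ preserves heights, $e_x-e_y$ has height zero. This proves the claim.

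For numbers $P_z$ put $P^u=\prod_zP_z^{u(z)}$ and $\pi(P)=\pi_\Phi+\sum_uP^u\pi_u$. This bivector is Poisson, because the part of $[\pi,\pi]$ with exponent $-Cu$ is simply multiplied by $P^u$. Fix $t$ and take $P_z=1+tc_z$. Then $\pi+t\beta$ and $\pi(P)$ have the same part of height zero and the same cell terms.

Both bivectors are Poisson, so the highest part of their difference commutes with $\pi_\Phi$. Its exponents have negative height, and therefore have poles. By Lemma~\ref{koszul}, it equals $L_v\pi_\Phi$ for a local vector field $v$ with the same exponents. Apply $\exp(-L_v)$ to $\pi+t\beta$. The series is finite, since the heights of polynomial bivectors are bounded below. This lowers the height of the difference and keeps the cell terms. By the claim, it also keeps the constant terms. After finitely many steps we reach $\pi(P)$.

Now compare constant terms in the bracket of $a_x$ and $a_{x^*}$. By Lemma~\ref{shape}, $\prod_z(1+tc_z)^{u_x(z)}$ is affine in $t$. This is \eqref{hammock}.

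In type $A_{m-1}$, read the point $(i,j)$ of \S3 as an arrow from $i$ to $j$ in $\ZZ/m$. Each $Ce_z$ has zero boundary. So the positive part of a neutral exponent with one pole contains a path joining the endpoints of the pole. The function $r(m-r)$ is subadditive on $\ZZ/m$, so this exponent has nonnegative height. Hence no $v$ occurs above, and $\pi+t\beta=\pi(P)$. Differentiating at $t=0$ gives $\beta=\sum_zc_z\beta_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ade}]
(1) Necessity follows from Proposition~\ref{normal}. If \eqref{hammock} holds, then Lemma~\ref{shape} gives $\pi(1+tc)=\pi+t\sum_zc_z\beta_z$, and this is Poisson for all $t$.

Expanding in powers of $q$, we have $C^{-1}e_x=u_x-u_{x^*}+u_{x^{**}}-\cdots$. By \cite[Proposition~2.1]{HL}, the values of these functions on level $j$ are the coefficients of $\alpha_j$ in the roots of $\g$. So for $z$ on level $j$, the maximum of $u_x(z)$ over $x$ is the coefficient of $\alpha_j$ in the highest root. Some such coefficient equals $1$ exactly when $\g\ne E_8$. On that level, any set of cells with time gaps at least $\h$ satisfies \eqref{hammock}.

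\smallskip
(2) We first show that every exponent $w\neq0$ of $\beta$ is neutral. Let $a^w\xi$ be the corresponding term. By locality, the $w$-component of $[\pi,\beta]=0$ says that $\Phi w\wedge\xi$ has finite support. Hence so does $\Phi w$. Now $C\Phi w=(q-q^{-1})w$, and the matrices $C(\pm1)$ are invertible. So $\Phi w=(q-q^{-1})u$ with $u$ finitely supported, and $w=Cu$. Solving one time slice at a time shows that $u$ is integral.

This also gives the last statement of the theorem. A term of degree $D$ has a weight whose coordinates in the basis $\omega_i$ add up to $D-2$. In type $A$, no $\omega_i$ lies in the root lattice.

Consider the terms of $\beta$ of largest height. Let $\delta$ be a vertex of the convex hull of their weights. The part $\beta_\delta$ of weight $\delta$ is Poisson and commutes with $\pi_\Phi$. By hypothesis, each of its nonzero exponents has a pole.

We claim that none has exactly one pole. Suppose otherwise. Then no coordinate of $\delta$ is below $-1$, so $\beta_\delta$ has no cell terms. Therefore $\beta_\delta=\pi_\Psi+L_v\pi_\Phi$ with $v=\sum_yg_ye_y\ne0$, as in Lemma~\ref{isotropy}. Order $\Lambda$ by time and then by level, and order exponents lexicographically. This order respects sums and shifts. Let $w=Cu$ be the largest exponent in some $g_y\neq0$. By the weight condition, either $y$ is the only point of its level in the support of $w$, or $w=(T^k-1)e_y$ for some $k\neq0$.

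Consider the Laurent polynomial
\[
b(T)=\sum_j\langle\Phi w,T^jw\rangle T^j=(q-q^{-1})\,u(q)^{\mathsf t}\,C(q)\,u(q^{-1}).
\]
It satisfies $b(T^{-1})=-b(T)$. It is nonzero, because $C(q)$ is positive definite for $q$ near $1$ on the unit circle. If $w=(T^k-1)e_y$, then $u(1)=0$. In that case $b$ vanishes to order at least three at $1$, so it is not a multiple of $T^k-T^{-k}$.

In both cases there is thus a $j\ne0$ such that $\langle\Phi w,T^jw\rangle\ne0$ and $w$ vanishes at $T^{\pm j}y$. The exponent $W=w+T^jw$ has poles at $y$ and $T^jy$. By the maximality of $w$, it occurs in $\pi_\Phi(g_y,g_{T^jy})$. Lemma~\ref{isotropy} gives $W=-Ce_z$, so $2\delta=-\alpha_i$ for some $i$. This is impossible, since $\delta$ lies in the root lattice. The claim follows.

So for every vertex $\delta$, the part $\beta_\delta$ is log-canonical or a sum of cell terms. The largest height is therefore $0$ or $-1$. Suppose that it is $0$. Then $\beta$ is $\pi_\Psi$ plus terms of height at most $-1$, with $\Psi\ne0$ local and shift-invariant. As in Proposition~\ref{cocycle}, we get $\Psi(q)C(q)=\lambda(q-q^{-1})$. The matrix $C(q)$ is singular at $q=e^{\ii\pi/\h}$, so $\lambda=0$ and $\Psi=0$, a contradiction.

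Hence $\beta$ has negative height and has nonzero cell terms. By Proposition~\ref{normal}, \eqref{hammock} holds for a support that contains a whole level $j$. For $x$ on level $i$, comparing weights in $Cu_x=e_x+e_{x^*}$ shows that $u_x$ has total mass $(\omega_i+\omega_{i^*},\omega_j)$ on level $j$. Summing \eqref{hammock} over $i$, we obtain
\[
\sum_{\alpha>0}(\alpha,\omega_j)=(2\varrho,\omega_j)\le\operatorname{rank}\g .
\]
Each connected subdiagram containing $j$ gives a positive root that contributes $1$ to the left side. The paths starting at $j$ already number $\operatorname{rank}\g$. So the whole diagram is a path with endpoint $j$. Each end level has mass $1$ in every $u_x$, so the support contains only one of them. Proposition~\ref{normal} completes the proof.
\end{proof}

\section*{Discussion and Open Questions}

The compatibility found in \cite{CM} has a combinatorial cause: a box meets the first level in at most one cell. The same fact allows the weights to vary from vertex to vertex. Only the two end levels of a diagram of type $A$ have this property. In the other simply laced types, the companions of Theorem~\ref{ade} can be periodic but are never shift-invariant. This contrasts with the continuous Drinfeld--Sokolov theory, where every simple Lie algebra has a translation-invariant local pencil.

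Our classifications have limits. We have not excluded shift-invariant local companions of higher degree that contain a term of nonzero dominant weight. The highest terms of such a bracket may have no poles, and then Lemma~\ref{isotropy} gives no information. We have also not treated Lie algebras that are not simply laced, or the shift-invariant problem for $N<2m$. Finally, each choice of weights in Corollary~\ref{spaces} gives a pencil containing the same bracket $\{\,,\}_R$. It would be interesting to describe the polygon evolutions defined by these pencils, and to relate them to the hierarchy of \cite{MB}.

\begin{thebibliography}{99}

\bibitem{CM} A. Calini and G. Mar\'i Beffa, \emph{Integrable evolutions of twisted polygons in centro-affine $\RR^m$}, arXiv:1909.13435.

\bibitem{DKVW} A. De Sole, V. G. Kac, D. Valeri and M. Wakimoto, \emph{Poisson $\lambda$-brackets for differential-difference equations}, arXiv:1806.05536.

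\bibitem{EKV} C. Evripidou, P. Kassotakis and P. Vanhaecke, \emph{Integrable deformations of the Bogoyavlenskij--Itoh Lotka--Volterra systems}, arXiv:1709.06763.

\bibitem{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001), 23--57; arXiv:math/9911112.

\bibitem{FR} E. Frenkel and N. Reshetikhin, \emph{Deformations of $W$-algebras associated to simple Lie algebras}, arXiv:q-alg/9708006.

\bibitem{FRS} E. Frenkel, N. Reshetikhin and M. A. Semenov-Tian-Shansky, \emph{Drinfeld--Sokolov reduction for difference operators and deformations of $W$-algebras. I}, arXiv:q-alg/9704011.

\bibitem{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. 701 (2015), 77--126; arXiv:1109.0862.

\bibitem{IM} A. Izosimov and G. Mar\'i Beffa, \emph{What is a lattice $W$-algebra?}, arXiv:2206.14757.

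\bibitem{LM} J.-H. Lu and M. Matviichuk, \emph{Deformations of $T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, arXiv:2503.05644.

\bibitem{MB} G. Mar\'i Beffa, \emph{$W_m$-algebras and fractional powers of difference operators}, arXiv:2309.09932.

\bibitem{MW} G. Mar\'i Beffa and J. P. Wang, \emph{Hamiltonian evolutions of twisted polygons in $\mathbb{RP}^n$}, Nonlinearity 26 (2013); arXiv:1207.6524.

\bibitem{MPS} M. Matviichuk, B. Pym and T. Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.

\bibitem{SS} M. A. Semenov-Tian-Shansky and A. V. Sevostyanov, \emph{Drinfeld--Sokolov reduction for difference operators and deformations of $W$-algebras. II}, arXiv:q-alg/9702016.

\bibitem{VS} A. P. Veselov and A. B. Shabat, \emph{Dressing chains and the spectral theory of the Schr\"odinger operator}, Funct. Anal. Appl. 27 (1993), 81--96.

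\end{thebibliography}
\end{document}
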